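\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The dimension of a Steinberg variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
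We determine the dimension of the fixed point variety of an arbitrary element of a complex reductive group on an arbitrary partial flag variety. Let $C$ be the conjugacy class of the element and $L$ a Levi factor of the parabolic subgroup. The codimension of the fixed point variety is half the codimension of $\overline C\cap L$ in $\overline C$. For unipotent elements the fixed point varieties are the Steinberg varieties, and our formula replaces an upper bound of Steinberg by an equality in every Lie type. We give three applications. The first computes the dimension of every nilpotent parabolic Hessenberg variety and of the intersection of any conjugacy class with any parabolic subgroup. The second is an explicit rule in types $B$, $C$, and $D$, stated in terms of the columns of a Young diagram. The third counts the top-dimensional components of every Steinberg variety.
\end{abstract}

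\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\fg$. Let $P$ be a parabolic subgroup with Levi factor $L$, and let $B\subseteq P$ be a Borel subgroup. This paper answers the following question: what is the dimension of the variety of points of $G/P$ that are fixed by a given element of $G$? The essential case is that of a unipotent element, or equivalently a nilpotent $X\in\fg$. Three varieties enter into the answer.

\begin{enumerate}
\item {\bf Springer fibers:} The Springer fiber $\B^X$ consists of the Borel subalgebras containing $X$. In this case the question was answered by Steinberg and Spaltenstein \cite{St1,Spa}: each irreducible component has dimension $\frac12(\dim Z_G(X)-\operatorname{rank}G)$.

\item {\bf Steinberg varieties:} The Steinberg variety $\cP^X$ is the image of $\B^X$ in $G/P$. (We follow the terminology of \cite{PT}; this is not the variety of triples.) For $GL_n(\C)$ it consists of the $X$-stable partial flags of a given type. Steinberg studied the bound $\dim\cP^X\le\dim\B^X$ and showed that Kostka numbers count the components attaining it in type $A$ \cite{St1,St2}. The bound is often strict. In type $A$ the true dimension can be extracted from the pavings of Shimomura \cite{Sh} or of Precup and Tymoczko \cite{PT}. In general, Borho and MacPherson identified $H^*(\cP^X)$ with a space of invariants in $H^*(\B^X)$ \cite{BM2}, so any one case can be settled by computing Green functions. Lawther, Liebeck, and Seitz gave bounds for the exceptional groups \cite{LLS}, and these dimensions are an input to results on topological generation \cite{BGG}. To our knowledge, no formula valid for all $G$, $P$, and $X$ has been given.

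\item {\bf Levi sections of orbit closures:} Let $\cO$ be the adjoint orbit of $X$ and let $\fl$ be the Lie algebra of $L$. The intersection $\overline\cO\cap\fl$ is a finite union of nilpotent $L$-orbits. These orbits can be read off from the closure order, which is known in all types.
\end{enumerate}

Our main theorem says that the third variety determines the dimension of the second. It holds for all elements of $G$ (see Theorems~\ref{nilpotent formula} and~\ref{group formula}).

\begin{THM}\label{Thm1}
Let $g\in G$ have conjugacy class $C$. The variety $(G/P)^g$ of fixed points satisfies
\[
\dim (G/P)^g=\dim G/P-\tfrac12\left(\dim C-\dim(\overline C\cap L)\right).
\]
\end{THM}

The inequality $\le$ is a standard dimension estimate; compare \cite[Proposition 1.2]{L1}. The content of the theorem is that this estimate is always attained. Each point of $\cP^X$ determines a nilpotent $L$-orbit inside $\overline\cO\cap\fl$, but many orbits in this intersection come from no point at all. We prove that every \emph{maximal} orbit does come from a point. The proof is short and its ingredients are classical. It combines the induction theorem of Alvis and Lusztig, applied at a boundary point of $\cO$, with the restriction theorem of Borho and MacPherson, applied at $X$.

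The theorem has three applications.

First, we obtain the dimension of every nilpotent parabolic Hessenberg variety, and we show that $\dim(C\cap P)$ is the average of $\dim C$ and $\dim(\overline C\cap L)$.

Second, we make the formula explicit for symplectic and orthogonal groups. For isotropic Grassmannians the rule is especially simple. Each column of the Jordan diagram of $X$ contributes an arithmetic progression with difference $-3$. The variety of $X$-stable isotropic $m$-planes has dimension equal to the sum of the $m$ largest terms.

Third, we count the irreducible components of $\cP^X$ of largest dimension, whether or not that dimension equals $\dim\B^X$. We also decide exactly when the two dimensions agree.

Section~\ref{preliminaries} fixes notation and states the results we need from Springer theory. Section~\ref{main} proves Theorem~\ref{Thm1}. Sections~\ref{first application}, \ref{classical}, and~\ref{components} contain the three applications, and the last of them ends with an open question.

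\section{Preliminaries}\label{preliminaries}

All varieties are complex and cohomology has complex coefficients. In addition to the notation above we use the following.
\begin{itemize}
\item $\fb$ and $\fp=\fl\oplus\fu$ are the Lie algebras of $B$ and $P$, where $\fu$ is the nilradical of $\fp$.
\item $\pr:\fp\to\fl$ is the projection along $\fu$.
\item $W_L\subseteq W$ are the Weyl groups of $L\subseteq G$, for a maximal torus in $B\cap L$.
\item $\pi:G/B\to G/P$ is the natural projection.
\item $g\cdot X$ denotes the adjoint action, and $\cO_X=G\cdot X$.
\item $\B^X=\{gB\mid g^{-1}\cdot X\in\fb\}$ and $d_X=\dim\B^X$ for nilpotent $X\in\fg$.
\item $\cO^L_Y$, $\B_L^Y$, and $d_Y^L$ are the corresponding objects for the group $L$ and a nilpotent $Y\in\fl$.
\end{itemize}

\begin{defn}
Let $X\in\fg$ be nilpotent. Its \textbf{Steinberg variety} is
\[
\cP^X=\{gP\in G/P\mid g^{-1}\cdot X\in\fp\}.
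\]
The \textbf{Levi type} of a point $gP\in\cP^X$ is the $L$-orbit of $\pr(g^{-1}\cdot X)$. We write $\cP^X_Y$ for the set of points of Levi type $\cO^L_Y$.
\end{defn}

The Levi type is a nilpotent orbit and is independent of the representative $g$. The sets $\cP^X_Y$ therefore partition $\cP^X$ into finitely many locally closed pieces.

We begin with the dimension theorem for Springer fibers \cite{St1,Spa}.

\begin{thm}[Steinberg, Spaltenstein]\label{pure}
Every irreducible component of $\B^X$ has dimension $d_X=\frac12(\dim Z_G(X)-\operatorname{rank}G)$.
\end{thm}

The groups $G$ and $L$ have the same rank, and $\dim G-\dim L=2\dim G/P$. Hence
\begin{equation}\label{difference}
\begin{aligned}
d_X-d^L_Y&=\tfrac12\left(\dim Z_G(X)-\dim Z_L(Y)\right)\\
&=\dim G/P-\tfrac12\left(\dim\cO_X-\dim\cO_Y^L\right).
\end{aligned}
\end{equation}

We normalize the Springer action of $W$ on $H^*(\B^X)$ so that $H^0(\B^X)$ is the trivial representation. This action commutes with that of the component group of $Z_G(X)$. For an irreducible representation $\phi$ of the component group, let $\rho_{X,\phi}$ be its multiplicity space in $H^{2d_X}(\B^X)$. By the Springer correspondence, the nonzero $\rho_{X,\phi}$ are precisely the irreducible representations of $W$. When $\phi$ is trivial the multiplicity space is nonzero, and we denote it by $\rho_X$. The analogous representations of $W_L$ are $\rho^L_{Y,\phi}$ and $\rho_Y^L$.

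Borho and MacPherson proved that the multiplicity of $\rho_{X,\phi}$ in $H^*(\B^Y)$ is the total dimension of the stalk at $Y$ of the intersection cohomology complex of $(\overline{\cO_X},\phi)$ \cite{BM1,BM2}. We need only the following consequence.

\begin{thm}[Borho--MacPherson]\label{support}
Let $X,Y\in\fg$ be nilpotent.
\begin{enumerate}
\item If a nonzero $\rho_{X,\phi}$ occurs in $H^*(\B^Y)$, then $Y\in\overline{\cO_X}$.
\item If $Y\in\overline{\cO_X}$, then $\rho_X$ occurs in $H^*(\B^Y)$.
\end{enumerate}
\end{thm}

The next theorem was stated in \cite{AL} and proved in \cite{L2} for the alternating sum of the cohomology groups. The signs can be dropped because Springer fibers have no odd cohomology \cite{DLP}.

\begin{thm}[Alvis--Lusztig]\label{induction}
If $Y\in\fl$ is nilpotent, then $H^*(\B^Y)\cong\Ind_{W_L}^W H^*(\B_L^Y)$ as ungraded $W$-modules.
\end{thm}

Finally, the pieces $\cP^X_Y$ control the restriction of the top cohomology of $\B^X$ to $W_L$ \cite[Section 3]{BM2}; see also \cite[Section 8]{L1}. The multiplicity of $\rho^L_{Y,\phi}$ in $H^{2d_X}(\B^X)$ is the dimension of the compactly supported cohomology of $\cP^X_Y$ in degree $2(d_X-d_Y^L)$, with coefficients in the local system defined by $\phi$. We use this in the following form.

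\begin{thm}[Borho--MacPherson]\label{restriction}
Let $X\in\fg$ and $Y\in\fl$ be nilpotent, and regard $H^{2d_X}(\B^X)$ as a $W_L$-module.
\begin{enumerate}
\item If a nonzero $\rho^L_{Y,\phi}$ occurs in $H^{2d_X}(\B^X)$, then $\cP^X_Y$ is nonempty.
\item The multiplicity of $\rho^L_Y$ in $H^{2d_X}(\B^X)$ is the number of irreducible components of $\cP^X_Y$ of dimension $d_X-d_Y^L$.
\end{enumerate}
\end{thm}

\section{Levi sections determine the dimensions of fixed point varieties}\label{main}

We first express the dimension of each component of $\cP^X$ in terms of its generic Levi type. We then identify the largest Levi types, which proves the formula for nilpotent elements. The Jordan decomposition gives the general case.

\subsection{The projection from the Springer fiber}
Fix a nilpotent $X\in\fg$.

\begin{lem}\label{types}
Suppose $\cP_Y^X$ is nonempty. Then:
\begin{enumerate}
\item The orbit $\cO^L_Y$ is contained in $\overline{\cO_X}\cap\fl$.
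\item The fiber of $\pi:\B^X\to\cP^X$ over each point of $\cP^X_Y$ is isomorphic to $\B_L^Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $gP\in\cP^X_Y$ and put $X'=g^{-1}\cdot X\in\fp$. We may assume that $Y=\pr(X')$. Choose a cocharacter $\gamma$ of the center of $L$ whose weights on $\fu$ are positive. Then $Y=\lim_{t\to0}\gamma(t)\cdot X'$, which proves (1). The fiber over $gP$ is isomorphic to the variety of Borel subalgebras of $\fp$ containing $X'$. These subalgebras are the preimages under $\pr$ of the Borel subalgebras of $\fl$ containing $Y$, which proves (2).
\end{proof}

Each irreducible component of $\cP^X$ has a dense open subset on which the Levi type is constant. We call this orbit the \textbf{generic type} of the component.

\begin{lem}\label{component dimension}
An irreducible component of $\cP^X$ with generic type $\cO_Y^L$ has dimension $d_X-d_Y^L$.
\end{lem}

\begin{proof}
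Choose a nonempty open subset $U$ of the component that lies in $\cP^X_Y$ and meets no other component. Then $U$ is open in $\cP^X$. Its preimage in $\B^X$ is open and nonempty, so it has dimension $d_X$ by Theorem~\ref{pure}. By Lemma~\ref{types} every fiber over $U$ has dimension $d_Y^L$. Thus $\dim U=d_X-d_Y^L$.
\end{proof}

The converse of Lemma~\ref{types}(1) is false.

\begin{example}
If $X$ is regular then $\overline{\cO_X}\cap\fl$ is the whole nilpotent cone of $\fl$. However $\cP^X$ is a single point, so only one Levi type occurs, namely the regular orbit of $\fl$.
\end{example}

\subsection{The main dimension formula}
Call an $L$-orbit in $\overline{\cO_X}\cap\fl$ \textbf{maximal} if it does not lie in the closure of another such orbit. Equivalently, it is open in $\overline{\cO_X}\cap\fl$. The next theorem is the central step of the paper.

\begin{thm}\label{density}
If $\cO^L_Y$ is a maximal orbit in $\overline{\cO_X}\cap\fl$, then $\cP^X_Y$ is a nonempty open subset of $\cP^X$. In particular $\pr(\cO_X\cap\fp)$ is dense in $\overline{\cO_X}\cap\fl$.
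\end{thm}

\begin{proof}
Since $Y\in\overline{\cO_X}$, Theorem~\ref{support}(2) shows that $\rho_X$ occurs in $H^*(\B^Y)$. By Theorem~\ref{induction} and Frobenius reciprocity, some irreducible representation $\sigma$ of $W_L$ occurs both in $H^*(\B_L^Y)$ and in the restriction of $\rho_X$. The Springer correspondence for $L$ lets us write $\sigma=\rho^L_{Z,\phi}$ for a nilpotent $Z\in\fl$.

We use the two occurrences of $\sigma$ in turn. Because $\sigma$ occurs in $H^*(\B_L^Y)$, Theorem~\ref{support}(1) for the group $L$ gives $Y\in\overline{\cO^L_Z}$. Because $\sigma$ occurs in $\rho_X\subseteq H^{2d_X}(\B^X)$, Theorem~\ref{restriction}(1) shows that $\cP^X_Z$ is nonempty. Lemma~\ref{types} now yields
\[
\cO_Y^L\subseteq\overline{\cO^L_Z}\subseteq\overline{\cO_X}\cap\fl .
\]
Maximality forces $\cO^L_Z=\cO^L_Y$, so $\cP^X_Y$ is nonempty.

The morphism $g\mapsto\pr(g^{-1}\cdot X)$ sends the preimage of $\cP^X$ in $G$ to $\overline{\cO_X}\cap\fl$. The orbit $\cO_Y^L$ is open in the target, so $\cP^X_Y$ is open in $\cP^X$. Finally, $\pr(\cO_X\cap\fp)$ is the union of the Levi types that occur, and the union of the maximal orbits is dense.
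\end{proof}

\begin{thm}\label{nilpotent formula}
For every nilpotent $X\in\fg$,
\begin{align*}
\dim\cP^X&=\tfrac12\Big(\dim Z_G(X)-\min_{Y\in\overline{\cO_X}\cap\fl}\dim Z_L(Y)\Big)\\
&=\dim G/P-\tfrac12\left(\dim\cO_X-\dim(\overline{\cO_X}\cap\fl)\right).
\end{align*}
\end{thm}

\begin{proof}
By Lemmas~\ref{types} and~\ref{component dimension}, each component of $\cP^X$ has dimension $d_X-d^L_Y$ for some $Y\in\overline{\cO_X}\cap\fl$. An orbit of largest dimension in this intersection is maximal, so by Theorem~\ref{density} it is the generic type of some component. Therefore $\dim\cP^X$ is the maximum of $d_X-d^L_Y$ over all $Y\in\overline{\cO_X}\cap\fl$. Both formulas follow from \eqref{difference}.
\end{proof}

\begin{example}
Let $G$ be simple and let $X$ be a long root vector. Then $\dim\cO_X=2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. The nonzero orbits in $\overline{\cO_X}\cap\fl$ are the minimal orbits of those simple factors of $\fl$ that contain long roots of $G$. Let $h_L^\vee$ be the largest dual Coxeter number of such a factor, or $1$ if there is none. Then
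\[
\codim\cP^X=h^\vee-h_L^\vee .
\]
For instance, if $G$ has type $E_8$ and $L$ has type $E_7$, then $\dim\cP^X=57-(30-18)=45$, whereas $\dim\B^X=91$.
\end{example}

\subsection{Arbitrary elements}
The exponential map identifies nilpotent orbits with unipotent classes, compatibly with closures, centralizers, and passage to $P$ and $L$. Theorem~\ref{nilpotent formula} is thus the unipotent case of the following statement.

\begin{thm}\label{group formula}
Let $g\in G$ have conjugacy class $C$. Then
\[
\dim(G/P)^g=\tfrac12\Big(\dim Z_G(g)-\min_{y\in\overline C\cap L}\dim Z_L(y)\Big).
\]
\end{thm}

\begin{proof}
Let $g=su$ be the Jordan decomposition. Put $H=Z_G(s)^\circ$ and let $D$ be the $H$-conjugacy class of $u$. We identify $G/P$ with the set of conjugates of $P$ and recall some standard facts.

The variety $(G/P)^s$ is a finite disjoint union of closed $H$-orbits. If $P'\in(G/P)^s$, then $s$ lies in a Levi factor $L'$ of $P'$, and $H\cap P'$ is a parabolic subgroup of $H$ with Levi factor $H\cap L'=Z_{L'}(s)^\circ$. Every conjugate $L'$ of $L$ that contains $s$ arises in this way.

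The fixed points of $g$ are the fixed points of $u$ on $(G/P)^s$. Apply the unipotent case of the theorem to each of the varieties $H/(H\cap P')$. This gives
\begin{equation}\label{reduction}
\dim(G/P)^g=\tfrac12\Big(\dim Z_H(u)-\min_{L',\,v}\dim Z_{H\cap L'}(v)\Big),
\end{equation}
where $L'$ runs over the conjugates of $L$ containing $s$, and $v$ runs over $\overline D\cap L'$.

We have $\dim Z_H(u)=\dim Z_G(g)$ and $\dim Z_{H\cap L'}(v)=\dim Z_{L'}(sv)$. Moreover $\overline C$ is the union of the $G$-conjugates of $s\overline D$, and a closed subgroup contains $sv$ exactly when it contains both $s$ and $v$. Up to simultaneous conjugation, the pairs $(L',sv)$ in \eqref{reduction} are therefore the pairs $(L,y)$ with $y\in\overline C\cap L$.
\end{proof}

The semisimple parts of the elements of $\overline C\cap L$ lie in finitely many $L$-classes, so $\overline C\cap L$ is itself a finite union of $L$-classes. Its dimension is thus $\dim L-\min_y\dim Z_L(y)$, and Theorem~\ref{Thm1} follows.

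\section{Application in all types: Hessenberg varieties and conjugacy classes}\label{first application}

The \textbf{parabolic Hessenberg variety} of a nilpotent $X\in\fg$ is
\[
\B(X,\fp)=\{gB\in G/B\mid g^{-1}\cdot X\in\fp\}.
\]
When $X$ is regular in a Levi subalgebra, Precup and Tymoczko express its Betti numbers through the dimensions of the cells in a paving of $\B^X$ \cite[Section 3]{PT}. The next formula needs no hypothesis on $X$.

\begin{cor}
For every nilpotent $X\in\fg$,
\[
\dim\B(X,\fp)=\dim G/B-\tfrac12\left(\dim\cO_X-\dim(\overline{\cO_X}\cap\fl)\right).
\]
\end{cor}

\begin{proof}
We have $\B(X,\fp)=\pi^{-1}(\cP^X)$ \cite[Theorem 1]{PT}. Taking preimages under the fiber bundle $\pi$ preserves codimension, so the claim follows from Theorem~\ref{nilpotent formula}.
\end{proof}

A classical formula states that $\dim(C\cap B)=\frac12\dim C$. It extends to parabolic subgroups as follows.

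\begin{cor}
For every conjugacy class $C$ of $G$,
\[
\dim(C\cap P)=\tfrac12\left(\dim C+\dim(\overline C\cap L)\right).
\]
\end{cor}

\begin{proof}
The variety $\{(h,x)\in C\times G/P\mid hx=x\}$ maps equivariantly onto the homogeneous spaces $C$ and $G/P$. Comparing fibers gives
\[
\dim C+\dim(G/P)^g=\dim G/P+\dim(C\cap P)
\]
for $g\in C$, as in \cite{LLS}. Now substitute Theorem~\ref{Thm1}.
\end{proof}

\section{Application in types $B$, $C$, and $D$: a column rule}\label{classical}

In this section we convert the minimum in Theorem~\ref{nilpotent formula} into a sum of contributions from the columns of a Young diagram.

\subsection{Notation for classical types}
Let $V$ carry a nondegenerate form. Put $\varepsilon=1$ if the form is symplectic and $\varepsilon=-1$ if it is symmetric, and set $\varepsilon_i=(-1)^{i-1}\varepsilon$ for $i\geq1$. Let $\widetilde G$ be the isometry group and $G$ its identity component.

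Fix a nilpotent $X\in\fg$ and let $c_i=\dim\ker X^i-\dim\ker X^{i-1}$. Thus $c_1\ge c_2\ge\cdots$ are the column lengths of the Jordan diagram of $X$. We use three facts from \cite[Chapters 5 and 6]{CM}, rewritten in terms of columns.
\begin{itemize}
\item Nilpotent $\widetilde G$-orbits correspond to the partitions $(c_i)$ of $\dim V$ such that $c_i\equiv c_{i+1}\pmod 2$ whenever $\varepsilon_i=1$.
\item The centralizer of $X$ has dimension $\frac12\sum_ic_i(c_i+\varepsilon_i)$. In a general linear group the corresponding dimension is $\sum_ic_i^2$.
\item The orbit with columns $(t_i)$ lies in the closure of $\widetilde G\cdot X$ if and only if $\sum_{i\le j}t_i\ge\sum_{i\le j}c_i$ for all $j$.
\end{itemize}

Let $\mu=(\mu_1,\dots,\mu_r)$ be a sequence of positive integers with sum at most $\frac12\dim V$. Let $\cF_\mu$ be the variety of isotropic flags $0=U_0\subset U_1\subset\dots\subset U_r$ with $\dim U_s/U_{s-1}=\mu_s$, and let $\cF_\mu^X$ be the subvariety of $X$-stable flags. Then $\cF_\mu$ is homogeneous under $\widetilde G$. It is a partial flag variety $G/P$, except that it has two such components when $U_r$ is a maximal isotropic subspace in type $D$.

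\begin{defn}
A \textbf{column filling} of weight $\mu$ is an array $a=(a_{is})$ of nonnegative integers, indexed by $i\ge1$ and $1\le s\le r$, such that $\sum_ia_{is}=\mu_s$ for each $s$ and the sums $A_i=\sum_sa_{is}$ satisfy
\[
A_i\le\lceil c_i/2\rceil\ \text{ if }\varepsilon_i=1,\qquad
A_i\le\lfloor c_i/2\rfloor\ \text{ if }\varepsilon_i=-1.
\]
Its \textbf{dimension} is
\[
d(a)=\sum_i\Big(A_i(c_i-A_i)+\tfrac12\varepsilon_iA_i-\tfrac12\sum_sa_{is}^2\Big).
\]
\end{defn}

When $\C^{c_i}$ admits a nondegenerate form of type $\varepsilon_i$, the $i$-th summand is the dimension of its variety of isotropic flags with steps $a_{i1},\dots,a_{ir}$.

\subsection{The column rule}
We compare column fillings with nilpotent orbits by placing both in a larger set. Consider pairs $(a,b)$, where $a$ is an array of nonnegative integers with $\sum_ia_{is}=\mu_s$ and $b=(b_i)$ is a finitely supported sequence of integers. Put
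\[
t_i=2A_i+b_i,\qquad D_j=\sum_{i\le j}(t_i-c_i),\qquad
F(a,b)=\sum_{i,s}a_{is}^2+\tfrac12\sum_ib_i(b_i+\varepsilon_i).
\]
Call $(a,b)$ \textbf{admissible} if:
\begin{enumerate}
\item $b_i\ge-1$ and $b_i\equiv b_{i+1}\pmod2$ whenever $\varepsilon_i=1$;
\item $b_i\ge0$ whenever $\varepsilon_i=-1$;
\item $D_j\ge0$ for all $j$, with equality for large $j$.
\end{enumerate}
An admissible pair is \textbf{sorted} if $b$ and each sequence $(a_{is})_{i\ge1}$ are weakly decreasing. It is \textbf{exact} if $D_j=0$ for all $j$.

\begin{lem}\label{exchange}
The minimum of $F$ over sorted pairs equals its minimum over exact pairs.
\end{lem}

\begin{proof}
We first turn any admissible pair into a sorted one without increasing $F$. Rearranging each $(a_{is})_i$ in decreasing order preserves $F$ and does not decrease any $D_j$. Now suppose $b_i<b_{i+1}$ for some $i$.
\begin{itemize}
\item If $\varepsilon_i=1$, then $b_{i+1}\ge b_i+2\geq 1$. Replace $(b_i,b_{i+1})$ by $(b_i+1,b_{i+1}-1)$. This changes $F$ by $b_i-b_{i+1}+2\le0$.
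\item If $\varepsilon_i=-1$, then $b_{i+1}\ge b_i+1\geq 1$. Replace $(b_i,b_{i+1})$ by $(b_i+2,b_{i+1}-2)$. This changes $F$ by $2(b_i-b_{i+1}+1)\le0$.
\end{itemize}
Both moves preserve admissibility and strictly decrease $\sum_iib_i$. Neither increases the largest index in the support of $b$. Since all $b_i\ge-1$, the process ends, and it ends at a sorted pair.

Next we turn a sorted pair into an exact one without increasing $F$. If $\varepsilon_j=-1$, then $D_j=-\sum_{i>j}(t_i-c_i)$ is even, because the indices $i>j$ split into pairs $(i,i+1)$ with $\varepsilon_i=1$. So an odd $D_j$ requires $\varepsilon_j=1$. For each such $j$, replace $(b_j,b_{j+1})$ by $(b_j-1,b_{j+1}+1)$. These moves involve disjoint pairs of indices. Since $b_j\ge b_{j+1}\ge0$, each move preserves admissibility and changes $F$ by $b_{j+1}-b_j\le0$. Afterwards all $D_j$ are even.

If the pair is not yet exact, let $i$ be least with $D_i>0$, and let $j>i$ be least with $D_j=0$. Then
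\[
t_i\ge c_i+2\ge c_j+2\ge t_j+4.
\]
If $a_{is}>a_{js}$ for some $s$, move one unit from $a_{is}$ to $a_{js}$. This changes $F$ by $2(a_{js}-a_{is}+1)\le0$. Otherwise $A_i\le A_j$, so $b_i\ge b_j+4$, and we move two units from $b_i$ to $b_j$. This changes $F$ by $2(b_j-b_i)+4+\varepsilon_j-\varepsilon_i<0$. In either case $D_i,\dots,D_{j-1}$ each drop by $2$ and the pair remains admissible. Repeating this step leads to an exact pair.
\end{proof}

\begin{thm}\label{column rule}
The dimension of $\cF^X_\mu$ is the maximum of $d(a)$ over all column fillings $a$ of weight $\mu$.
\end{thm}

\begin{proof}
The stabilizer $P\subseteq G$ of a point of $\cF_\mu$ has Levi factor
\[
L=GL_{\mu_1}\times\dots\times GL_{\mu_r}\times G',
\]
where $G'$ is a classical group with the same sign $\varepsilon$ as $G$. Since $\widetilde G$ is transitive on $\cF_\mu$, the dimension of $\cF_\mu^X$ is the maximum of $\dim\cP^{X'}$ over $X'\in\widetilde G\cdot X$. By Theorem~\ref{nilpotent formula} it equals $\frac12(\dim Z_G(X)-\min_Y\dim Z_L(Y))$, where $Y$ runs over $\overline{\widetilde G\cdot X}\cap\fl$.

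Given a nilpotent $Y\in\fl$, let $(a_{is})_i$ be the columns of its component in $\mathfrak{gl}_{\mu_s}$, and let $b$ be the columns of its last component. Then $Y$ acts on $V$ with columns $t_i=2A_i+b_i$, and $\dim Z_L(Y)=F(a,b)$. The pairs arising from $\overline{\widetilde G\cdot X}\cap\fl$ are precisely the sorted pairs.

By Lemma~\ref{exchange} we may minimize $F$ over exact pairs instead. These are the pairs in which $a$ is a column filling and $b_i=c_i-2A_i$. For such a pair,
\[
\tfrac12\Big(\tfrac12\sum_ic_i(c_i+\varepsilon_i)-F(a,b)\Big)=d(a).\qedhere
\]
\end{proof}

For Grassmannians the maximum can be found greedily.

\begin{cor}\label{greedy}
Form a list of integers as follows. For each $i$ with $\varepsilon_i=1$, include the first $\lceil c_i/2\rceil$ terms of
\[
c_i-1,\ c_i-4,\ c_i-7,\ \dots
\]
For each $i$ with $\varepsilon_i=-1$, include the first $\lfloor c_i/2\rfloor$ terms of
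\[
c_i-2,\ c_i-5,\ c_i-8,\ \dots
\]
For $m\le\frac12\dim V$, the dimension of the variety of $X$-stable isotropic $m$-planes is the sum of the $m$ largest entries of the list.
\end{cor}

\begin{proof}
When $r=1$, the $i$-th summand of $d(a)$ is $c_iA_i-\frac32A_i^2+\frac12\varepsilon_iA_i$. This is the sum of the first $A_i$ terms of the $i$-th progression. Each progression is decreasing, so the $m$ largest entries of the list form an initial segment of each one.
\end{proof}

\begin{example}
Let $X\in\mathfrak{sp}_8(\C)$ have Jordan type $(2,2,2,1,1)$, so its columns are $(5,3)$. The first column contributes $4,1,-2$ and the second contributes $1$. The varieties of stable isotropic $m$-planes have the following dimensions.
\[
\begin{array}{c|cccc}
m&1&2&3&4\\\hline
\text{dimension}&4&5&6&4
\end{array}
\]
For $m=1$ the variety is $\mathbb P(\ker X)=\mathbb P^4$, in agreement with the table. All four values are smaller than $\dim\B^X=7$. For $m=4$ the orbit $\cO_X$ does not meet $\fl=\mathfrak{gl}_4(\C)$, so the closure in Theorem~\ref{nilpotent formula} cannot be omitted.
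\end{example}

\section{Components of Steinberg varieties}\label{components}

We return to arbitrary $G$. Theorem~\ref{density} locates components of $\cP^X$ above every irreducible component of $\overline{\cO_X}\cap\fl$, and we now count them. Let $m(X,Y)$ be the multiplicity of $\rho^L_Y$ in the $W_L$-module $H^{2d_X}(\B^X)$.

\begin{thm}\label{count}
Let $\cO^L_Y$ be a maximal orbit in $\overline{\cO_X}\cap\fl$. Then $m(X,Y)\ge1$, and exactly $m(X,Y)$ irreducible components of $\cP^X$ have generic type $\cO_Y^L$. Consequently the number of components of dimension $\dim\cP^X$ is $\sum_Ym(X,Y)$, summed over the orbits of largest dimension in $\overline{\cO_X}\cap\fl$.
\end{thm}

\begin{proof}
By Theorem~\ref{density} the set $\cP^X_Y$ is open and nonempty. Taking closures identifies its components with the components of $\cP^X$ of generic type $\cO^L_Y$. All of them have dimension $d_X-d_Y^L$ by Lemma~\ref{component dimension}, so Theorem~\ref{restriction}(2) counts them. By \eqref{difference} and Theorem~\ref{nilpotent formula}, a component has dimension $\dim\cP^X$ exactly when its generic type has largest dimension.
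\end{proof}

\begin{cor}
We have $\dim\cP^X=\dim\B^X$ if and only if $\overline{\cO_X}$ contains a regular nilpotent element of $\fl$. If $\overline{\cO_X}\cap\fl$ is not equidimensional, then neither is $\cP^X$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{nilpotent formula}, since $d^L_Y=0$ exactly when $Y$ is regular in $\fl$. For the second, maximal orbits of different dimensions are the generic types of components of different dimensions.
\end{proof}

In type $A$, if $X$ has Jordan type $\lambda$ and $L$ has blocks of sizes $\mu$, the first criterion says that $\lambda$ dominates $\mu$. Theorem~\ref{count} then reduces to Steinberg's count by the Kostka number $K_{\lambda\mu}$ \cite{St2}.

A Steinberg variety can also have smaller components whose generic type is not maximal.

\begin{example}
Let $X\in\mathfrak{gl}_4(\C)$ be nilpotent of rank one, and let $G/P$ be the variety of flags $V_2\subset V_3$. Then $\overline{\cO_X}\cap\fl$ is the nilpotent cone of $\mathfrak{gl}_2(\C)$, which is irreducible. A subspace is $X$-stable exactly when it contains $\operatorname{im}X$ or lies in $\ker X$. It follows that $\cP^X$ has two components,
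\[
\{\operatorname{im}X\subset V_2\}\qquad\text{and}\qquad\{V_3=\ker X\}.
\]
The first has dimension $3$ and is the component found by Theorem~\ref{count}. The second has dimension $2$, and its generic type is the zero orbit.
\end{example}

The parabolic subgroup in this example is not maximal, and we know of no such example for a maximal one.

\begin{question}
Suppose $P$ is a maximal parabolic subgroup. Is the generic type of every irreducible component of $\cP^X$ a maximal orbit in $\overline{\cO_X}\cap\fl$?
\end{question}

If so, Theorem~\ref{count} would classify all irreducible components of the Steinberg varieties in generalized Grassmannians.

\end{document}
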